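# Skolemization and Herbrand's Theorem in Axiomatizable Intermediate Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical first-order logic reduces to propositional logic by Skolemization and Herbrand's theorem. We determine how much of this reduction survives in the intermediate logics that are recursively axiomatizable and Kripke complete. Herbrand's theorem holds in all of them. Call a Skolemization *strict* if it replaces each sentence, by any method whatever, with an equiderivable consequence without strong quantifiers. Such a logic has a strict Skolemization if and only if, for some $n$, each of its frames has a constant domain and has at most $n$ worlds or at most $n$ individuals. In particular, if any strict method works, then parallel Skolemization does. Giving up strictness, we obtain one compositional Skolemization of quadratic size for full intuitionistic logic and for the logic of every class of posets closed under subposets. Its constant domain variant covers Gödel logic. As an application, we characterize the axiomatizable logics of such classes.

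**Keywords:** Skolemization, Herbrand's theorem, intermediate logics, Kripke frames, axiomatizability.

## 1 Introduction

Skolemization trades the strong quantifiers of a sentence for new function symbols. Herbrand's theorem then trades the remaining quantifiers for finite conjunctions and disjunctions. Resolution rests on these two steps, so one would like to have them in the logics between intuitionistic logic $\mathsf{IQC}$ and classical logic $\mathsf{CQC}$.

Standard Skolemization is incomplete for $\mathsf{IQC}$, although it works for prenex sentences [15]. Several replacements are known. Baaz and Iemhoff remove strong existential quantifiers with an existence predicate [3]. They remove all strong quantifiers by orderization, which translates into an extension of $\mathsf{IQC}$ describing order and existence [4]. Parallel Skolemization uses several functions for each quantifier and applies when models have enough witnesses [5, 9]. On the negative side, Iemhoff [12] showed that the non-classical logics of classes of posets with growing domains have no *strict* method, that is, none in which the Skolem form follows from the original sentence. Her obstruction is the constant domain axiom, so it does not apply to logics containing that axiom, such as Gödel logic.

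Baaz, Gamsakhurdia, Iemhoff and Jalali [1] (see also [2]) put forward the quantifier shift principles as the criterion for standard Skolemization. They also prove that the logic $\mathsf{QFS}$ of these principles is Kripke incomplete. They call for a general analysis of Skolemization, and for new kinds of Skolem functions where the standard ones fail. This article takes up that programme. Our proofs do not depend on the results of [1].

We first show that every axiomatizable Kripke complete logic satisfies Herbrand's theorem (Theorem 7). Nothing is assumed about its proof system or about the definability of its frames. We then classify the logics of this kind that have a strict Skolemization of any form (Theorem 12). Among the axiomatizable logics of classes of posets, these are exactly the finite-valued ones. A version for arbitrary intermediate logics is given in Theorem 19. These results explain the incompleteness of $\mathsf{QFS}$: outside the bounded cases, a logic cannot have an axiomatization, a Kripke semantics and a strict Skolemization at once.

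A method for the familiar infinite-valued logics must therefore be non-strict. We give one, called labelled Skolemization (Theorem 22). It applies to all sentences, leaves predicate symbols unchanged, and stays within the logic one started from. It works uniformly for continuum many logics, and reduces each axiomatizable one among them to its own propositional fragment. It also tells us which of them are axiomatizable (Theorem 27).

The proofs of Theorems 7 and 12 use Trakhtenbrot's theorem [20] as a substitute for compactness. That theorem is a familiar source of non-axiomatizability results [6, 18], and our use of it is in the spirit of Lindström [14]. Labelled Skolemization borrows the existence predicate from [3], and the idea that witnesses should depend on worlds from [4, 21]. Its two predicates that locate a world resemble the nominals and co-nominals of correspondence theory [10].

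## 2 Preliminaries

As in [1], the language has infinitely many predicate and function symbols of each arity, and no equality. A *logic* contains $\mathsf{IQC}$ and is closed under modus ponens, generalization and substitution for predicate symbols. All logics considered are *intermediate*, that is, contained in $\mathsf{CQC}$. A logic is *axiomatizable* if it is recursively enumerable (r.e.). The logic $\mathsf{QFS}$ is generated by

$$\begin{aligned}
\mathrm{CD}&:\ \forall x(Ax\vee B)\to\forall xAx\vee B,\\
\mathrm{ED}&:\ (B\to\exists xAx)\to\exists x(B\to Ax),\\
\mathrm{SW}&:\ (\forall xAx\to B)\to\exists x(Ax\to B).
\end{aligned}$$

Positive occurrences of $\forall$ and negative occurrences of $\exists$ are *strong*. The other quantifier occurrences are *weak*. A sentence is *weak* if all its quantifiers are.

Let $T$ be a finite non-empty set of closed terms. The *expansion* $\varphi[T]$ results from replacing each $\forall$ in $\varphi$ by a conjunction over $T$, and each $\exists$ by a disjunction over $T$. For weak $\psi$ we have $\mathsf{IQC}\vdash\psi[T]\to\psi$.

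Let $\Sigma_\psi$ consist of the function symbols of $\psi$, with a constant added if there is none. Let $T_n$ be the set of closed $\Sigma_\psi$-terms of depth at most $n$, where constants have depth $0$. We write $\psi[n]$ for $\psi[T_n]$.

**Definition 1.** A logic $L$ has the *Herbrand property* if for every weak $\psi\in L$ there is an $n$ with $\psi[n]\in L$. It has the *propositional Herbrand property* if $n$ can be chosen with $\psi[n]\in J$, where $J$ is the propositional fragment of $L$. Here distinct closed atoms are read as distinct propositional variables.

### 2.1 Kripke Frames and Models

A *frame* is a poset $W$ with a least element $r$, the *root*, together with non-empty domains $D_w$ that grow with $w$. A frame without a root is treated as the family of its cones $W{\uparrow}w=\{v:v\ge w\}$. Models and forcing are as in [1, Section 2.2]. We write $(W,D)$ for the frame with constant domain $D$.

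An *$L$-frame* is a frame on which $L$ is valid. The logic $L$ is *Kripke complete* if every sentence outside $L$ fails on an $L$-frame.

Classes $\mathcal P$ of posets are non-empty, are closed under isomorphism, and consist of rooted posets. We write $L(\mathcal P)$ for the logic of all frames over $\mathcal P$, $L^c(\mathcal P)$ for the logic of those with constant domain, and $J(\mathcal P)$ for their common propositional fragment. A logic is *finite-valued* if it equals $L^c(\mathcal P)$ for a class $\mathcal P$ of posets of bounded finite size.

Given a model $M$ and a non-empty $X\subseteq D_r$, let $\Vdash_X$ denote forcing with all quantifiers ranging over $X$. If $X$ is the set of values of $T$, then $w\Vdash_X\varphi$ iff $w\Vdash\varphi[T]$. If $X$ is closed under the function symbols in use, then $\Vdash_X$ is forcing in a model $M|X$ on $(W,X)$.

**Lemma 2.** *Let $\psi$ be weak and $\emptyset\ne X\subseteq X'\subseteq D_r$. If $w\Vdash_X\psi$, then $w\Vdash_{X'}\psi$ and $w\Vdash\psi$.*

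*Proof.* Use induction on subformula occurrences with parameters in $X$, proving these implications for positive occurrences and their converses for negative ones. Only positive $\exists$ and negative $\forall$ occur, and for these the step is immediate. ∎

**Lemma 3.**

1. *If $F$ is an $L$-frame over $W$, $w\in W$ and $\emptyset\neq X\subseteq D_r$, then $(W{\uparrow}w,X)$ is an $L$-frame.*
2. *If $L$ is Kripke complete, every weak sentence outside $L$ fails on an $L$-frame with constant domain.*

*Proof.* (1) Choose $\pi:\bigcup_vD_v\to X$ fixing $X$ pointwise. Given a model on $(W,X)$, define one on $F$ by interpreting $P(\bar d)$ as $P(\pi\bar d)$ and $f(\bar d)$ as $f(\pi\bar d)$. Since $\pi$ maps every $D_v$ onto $X$, induction shows that $\varphi(\bar d)$ and $\varphi(\pi\bar d)$ are forced at the same worlds of the respective models. So $(W,X)$ is an $L$-frame. A model on $(W{\uparrow}w,X)$ extends to $(W,X)$ by making all atoms false outside the cone.

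(2) Restrict a countermodel to $D_r$, and use (1) and Lemma 2. ∎

By (1), if $\gamma\to\theta$ fails on a constant domain $L$-frame, we may assume that the root forces $\gamma$ and not $\theta$. We do so without comment. The next lemma is the usual compactness argument.

**Lemma 4.** *Let $L$ be $L(\mathcal P)$ or $L^c(\mathcal P)$. A quantifier-free sentence lies in $L$ iff it lies in $J(\mathcal P)$. If $\mathcal P$ is closed under ultraproducts, then $L$ has the propositional Herbrand property.*

*Proof.* A propositional countermodel becomes a first-order one when the closed terms are taken as its constant domain. This gives the first claim.

Suppose that $\psi$ is weak and no $\psi[n]$ lies in $J(\mathcal P)$. For each $n$ we get a term model over $\mathcal P$ with $r\nVdash_{T_n}\psi$. Regard it as a two-sorted classical structure with a predicate for $T_n$. A non-principal ultraproduct of these structures is a constant domain model over $\mathcal P$. By Łoś's theorem it satisfies $r\nVdash_{X'}\psi$ for a set $X'$ containing the values of all closed $\Sigma_\psi$-terms. Its restriction to these values refutes $\psi$, by Lemma 2. ∎

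### 2.2 Skolemization

**Definition 5.** A *strict Skolemization* for $L$ is a map $\varphi\mapsto\varphi^*$ from sentences to weak sentences such that

- (S1) $\varphi\to\varphi^*\in L$;
- (S2) if $\varphi^*\in L$, then $\varphi\in L$.

This is a syntactic form of Iemhoff's notion [12]. The map need not be computable. It may depend on $L$, introduce arbitrary symbols and ignore the shape of $\varphi$.

The *parallel Skolemization* $\varphi^{P_n}$ of degree $n$ is obtained from the outside in. A strong $\exists xA(x)$ is replaced by $\bigvee_{i=1}^nA(f_i(\bar y))$, and a strong $\forall xA(x)$ by $\bigwedge_{i=1}^nA(f_i(\bar y))$. The $f_i$ are new, and $\bar y$ lists the weakly quantified variables in whose scope the occurrence lies. The case $n=1$ is the *standard Skolemization* $\varphi^S$. We always have $\mathsf{IQC}\vdash\varphi\to\varphi^{P_n}$. The following observation is essentially from [5].

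**Lemma 6.** *Suppose that a constant domain model has at most $n$ worlds or at most $n$ individuals. Then the new function symbols can be interpreted so that $\varphi$ and $\varphi^{P_n}$ are forced at the same worlds.*

*Proof.* Fix a replacement step and values for $\bar y$. If there are at most $n$ individuals, let the $f_i(\bar y)$ list them. Otherwise, for $\exists xA$, let them include a witness for each world forcing it. For $\forall xA$, let them include, for each world $w$ not forcing it, some $d$ with $w\nVdash A(d)$. In each case the subformula is replaced by an equivalent one. ∎

## 3 From axiomatizability to Herbrand's theorem

**Theorem 7.** *Every axiomatizable Kripke complete logic has the Herbrand property.*

Let $\alpha$ range over classical sentences with equality and one binary predicate $R$. Let $\mathrm{Fin}$ be the set of those with a finite model. By Trakhtenbrot's theorem [20], the complement of $\mathrm{Fin}$ is not r.e. This gives the following principle.

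> $(\ast)$ Let $L$ be axiomatizable and $\alpha\mapsto\theta_\alpha$ computable. If $\theta_\alpha\notin L$ for all $\alpha\in\mathrm{Fin}$, then $\theta_\alpha\notin L$ for some $\alpha\notin\mathrm{Fin}$.

Indeed, otherwise the complement of $\mathrm{Fin}$ would be the r.e. set $\{\alpha:\theta_\alpha\in L\}$. We apply $(\ast)$ to sentences in which a model of $\alpha$ indexes the levels of the Herbrand universe.

**Definition 8.** Fix a finite set $\Sigma$ of function symbols containing a constant. Take new binary predicates $\preceq,R,Y$, new constants $o,\nu$ and a new unary function symbol $s$. Write $i\prec j$ for $\neg(j\preceq i)$, and $i\approx j$ for $i\preceq j\wedge j\preceq i$. Let $\Gamma_\alpha$ be the conjunction of the universal closures of the following formulas.

1. $P(x,y)\vee\neg P(x,y)$, for $P\in\{\preceq,R,Y\}$.
2. The axioms saying that $\preceq$ is a total preorder, that $o\preceq i\preceq\nu$, and that $R$ respects $\approx$.
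3. $i\prec j\to i\prec si\wedge si\preceq j$.
4. A classical universal Skolem normal form of $\alpha$, with $\approx$ in place of equality and with new Skolem symbols.
5. $Y(o,c)$ for each constant $c\in\Sigma$, and $i\preceq j\wedge Y(i,x)\to Y(j,x)$.
6. $i\prec\nu\wedge Y(i,x_1)\wedge\dots\wedge Y(i,x_m)\to Y(si,f(\bar x))$, for each $m$-ary $f\in\Sigma$.

Suppose that the root of a constant domain model forces $\Gamma_\alpha$. By item 1, the three predicates have the same extensions at all worlds, so $\Gamma_\alpha$ is classically true of these extensions. We put $Y_i=\{d:Y(i,d)\}$. Let $\psi^t$ be $\psi$ with its quantifiers relativized to $Y(t,\cdot)$. Relativization preserves the polarities of quantifiers, and $w\Vdash\psi^i$ iff $w\Vdash_{Y_i}\psi$.

**Lemma 9.** *Let $M$ be a model with constant domain $D$.*

1. *Suppose that $\alpha$ has a model of size $k+1$ and $|D|>k$. Then $M$ has an expansion forcing $\Gamma_\alpha$ in which every $Y_i$ is finite and non-empty, and $Y_\nu=Y_{s^ko}$ is the set of values of the closed $\Sigma$-terms of depth at most $k$.*
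2. *Suppose that $\alpha\notin\mathrm{Fin}$ and the root forces $\Gamma_\alpha$. Put $X=\bigcup_{n\in\mathbb N}Y_{s^no}$. Then $X$ is non-empty and closed under $\Sigma$, and $X\subseteq Y_\nu$. Moreover, for every $i\in D$, either $X\subseteq Y_i$ or $Y_{si}\subseteq X$.*

*Proof.* (1) Take a model of $\alpha$ on $\{0,\dots,k\}$ and a surjection $\rho:D\to\{0,\dots,k\}$. Pull back $R$ and the natural order along $\rho$. Choose $o,\nu,s$ with $\rho(o)=0$, $\rho(\nu)=k$ and $\rho(si)=\min(\rho(i)+1,k)$. Let $Y_i$ be the set of values of the closed $\Sigma$-terms of depth at most $\rho(i)$, and choose Skolem functions for item 4. Use these interpretations at every world.

(2) We claim that $s^no\prec\nu$ for all $n$. Suppose instead that $\nu\preceq s^no$. Given $i\in D$, take the largest $m\le n$ with $s^mo\preceq i$. If $s^mo\prec i$, then $m<n$, and item 3 gives $s^{m+1}o\preceq i$, contrary to the choice of $m$. So $i\approx s^mo$. Hence $D/{\approx}$ is a finite model of $\alpha$, a contradiction.

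By the claim and items 5 and 6, $X$ is non-empty, closed under $\Sigma$ and contained in $Y_\nu$. If $s^no\preceq i$ for all $n$, then $X\subseteq Y_i$. Otherwise $i\prec s^no$ for some $n$, so $si\preceq s^no$ and $Y_{si}\subseteq X$. ∎

*Proof of Theorem 7.* Let $\psi$ be weak, with $\psi[n]\notin L$ for all $n$. We show that $\psi\notin L$. Put $\Sigma=\Sigma_\psi$. By Lemma 3, for each $n$ there is a model $M_n$ on a constant domain $L$-frame that refutes $\psi[n]$.

Suppose first that some $M_n$ has at most $n$ individuals. Let $X_j$ be the set of values of $T_j$ in it. The chain $X_0\subseteq\dots\subseteq X_n$ cannot be strictly increasing, so $X_n$ is closed under $\Sigma$. Then $M_n|X_n$ refutes $\psi$ on an $L$-frame, and we are done.

Now suppose that each $M_n$ has more than $n$ individuals. Consider the weak sentences
$$\theta_\alpha=\Gamma_\alpha\to\psi^\nu.$$
If $\alpha$ has a model of size $k+1$, then the expansion of $M_k$ from Lemma 9(1) refutes $\theta_\alpha$. By $(\ast)$, there is an $\alpha\notin\mathrm{Fin}$ with $\theta_\alpha\notin L$.

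By Lemma 3 there is a model $M$ on a constant domain $L$-frame with $r\Vdash\Gamma_\alpha$ and $r\nVdash_{Y_\nu}\psi$. Take $X\subseteq Y_\nu$ as in Lemma 9(2). By Lemmas 2 and 3, $M|X$ refutes $\psi$ on an $L$-frame. ∎

**Remark 10.** Theorem 7 also holds for axiomatizable logics complete for a class of pairs $(H,D)$, where $H$ is a complete Heyting algebra and predicates on $D$ take values in $H$.

Lemma 2, restriction to subdomains and Lemma 9(1) carry over unchanged. So in the second case of the proof we obtain $\alpha\notin\mathrm{Fin}$ and a model with $\|\Gamma_\alpha\|\not\le\|\psi^\nu\|$. Lemma 9(2), together with Lemma 3 for $\mathsf{IQC}$, gives $\mathsf{IQC}\vdash\Gamma_\alpha\to Y(\nu,t)$ for every closed $\Sigma$-term $t$. Let $X$ be the set of values of these terms. The induction of Lemma 2, carried out below $\|\Gamma_\alpha\|$, yields $\|\Gamma_\alpha\|\wedge\|\psi\|_X\le\|\psi^\nu\|$. Hence $\|\psi\|_X\ne1$.

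Let $\mathsf G_\uparrow$ be the constant domain logic of the finite chains. It contains $\mathsf{QFS}$. The next corollary covers the frame-incompleteness results of [1], as well as those of Komori [13] and Nakamura [16] for SW and ED.

**Corollary 11.** *No axiomatizable logic $L\subseteq\mathsf G_\uparrow$ containing SW or ED is complete for Kripke frames or for complete Heyting algebras.*

*Proof.* SW with $B:=\forall yAy$ yields $\exists x(Ax\to Afx)$. ED with $B:=\exists yAy$ yields $\exists x(Afx\to Ax)$. Each expansion of either sentence fails on a sufficiently long finite chain, by giving the atoms $Af^ic$ strictly monotone truth values. So $L$ lacks the Herbrand property. ∎

## 4 Logics with a strict Skolemization

**Theorem 12.** *For an axiomatizable Kripke complete logic $L$, the following are equivalent.*

1. *$L$ has a strict Skolemization.*
2. *For some $n$, parallel Skolemization of degree $n$ is sound and complete for $L$.*
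3. *For some $n$, every $L$-frame has a constant domain, and has at most $n$ worlds or at most $n$ individuals.*

The implication (3)⇒(2) follows from Lemma 6, and (2)⇒(1) is immediate. We turn to the remaining implication.

### 4.1 From deSkolemization to bounded frames

In Lemmas 13–16, $L$ is axiomatizable and Kripke complete, and $\varphi\mapsto\varphi^*$ is a strict Skolemization for $L$. The first step is Iemhoff's argument [12].

**Lemma 13.** *Every $L$-frame has a constant domain.*

*Proof.* CD holds on all constant domain frames. By (S1), $\mathrm{CD}^*$ holds on all constant domain $L$-frames, so $\mathrm{CD}^*\in L$ by Lemma 3. By (S2), $\mathrm{CD}\in L$.

On a frame with non-constant domain, CD is refuted by letting $A$ hold everywhere of exactly the members of $D_r$, and $B$ at exactly the worlds other than $r$. ∎

**Lemma 14.** *There is a $d$ such that no $L$-frame with an infinite domain has a chain of more than $d$ worlds.*

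*Proof.* Let $q$ be a propositional variable, and put
$$\delta=\big(\forall x(Ax\vee(Ax\to q))\to q\big)\to q.$$
The only quantifier of $\delta$ is strong, so $\delta\to\delta^*$ is weak. By (S1) and Theorem 7, $\delta[T]\to\delta^*[T]\in L$ for some $T$.

The operation $p\mapsto((p\to q)\to q)$ commutes with finite conjunctions and sends $p\vee(p\to q)$ to a theorem. Hence $\delta[T]\in\mathsf{IQC}$. It follows that $\delta^*\in L$, and by (S2) that $\delta\in L$.

Substitute $\forall yAy$ for $q$, and assume $\forall x((Ax\to Afx)\to Ax)$. Under this assumption $Ax\to q$ implies $Ax$. So the antecedent of $\delta$ holds, and $q$ follows. Thus $L$ contains the weak sentence
$$\omega=\forall x((Ax\to Afx)\to Ax)\to Ac.$$
By Theorem 7, $\omega[n]\in L$ for some $n$.

Suppose that an $L$-frame with an infinite domain has a chain $w_0<\dots<w_{n+1}$. Give the terms $f^ic$ distinct values. For $i\le n+1$, let $u\Vdash Af^ic$ iff $u\not\le w_i$. If $i\le n$ and $u\le w_i$, then $w_{i+1}$ shows that $u\nVdash Af^ic\to Af^{i+1}c$. So the root forces the antecedent of $\omega[n]$ but not $Ac$, a contradiction. Take $d=n+1$. ∎

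The main step is to derive the restriction of ED to linearly ordered families. Put
$$\mathrm{Lin}_A=\forall x\forall y((Ax\to Ay)\vee(Ay\to Ax)),$$
$$\mathrm{LED}=\mathrm{Lin}_A\wedge(B\to\exists xAx)\to\exists x(B\to Ax).$$
Every expansion $\mathrm{LED}[T]$ is provable in $\mathsf{IQC}$, by distinguishing cases on a largest $At$ with $t\in T$. However, $\mathrm{LED}\to\mathrm{LED}^*$ is not weak, so Theorem 7 does not apply to it. We apply $(\ast)$ again, using Lemma 14 to control every world of the resulting model.

**Lemma 15.** $\mathrm{LED}\in L$.

*Proof.* Put $\psi=\mathrm{LED}^*$ and $\Sigma=\Sigma_\psi$. By (S2), it suffices to derive a contradiction from $\psi\notin L$.

Take a countermodel $M$ to $\psi$ on an $L$-frame. Its domain is constant. It is also infinite, since otherwise $M$ would force LED and hence $\psi$. So its chains have at most $d$ worlds.

Put
$$C(i)=B\to\exists x(Y(i,x)\wedge Ax).$$
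Let $Z_0=\bot$ and $Z_d=\top$, and let $Z_1,\dots,Z_{d-1}$ be new propositional variables. Let $\Delta$ be the conjunction of $\forall i\,\mathrm{LED}^i$ and, for $m<d$, the sentences
$$Z_{m+1}\wedge C(\nu)\ \to\ Z_m\vee C(o)\vee\exists i\big(C(si)\wedge(C(i)\to Z_m)\big).\tag{1}$$
Finally, put $\theta_\alpha=\Gamma_\alpha\wedge\Delta\to\psi$.

*Claim 1. If $\alpha\in\mathrm{Fin}$, then $\theta_\alpha\notin L$.*

Expand $M$ by Lemma 9(1). Each $Y_i$ is finite and non-empty, so $\forall i\,\mathrm{LED}^i$ holds. Let $u\Vdash Z_m$ iff every chain starting at $u$ has at most $m$ worlds.

To check (1), suppose that $u$ forces $Z_{m+1}$ and $C(\nu)$, but not $C(o)$. Since $Y_{s^ko}=Y_\nu$, some $i$ among $o,so,\dots,s^{k-1}o$ has $u\nVdash C(i)$ and $u\Vdash C(si)$. Every world strictly above $u$ forces $Z_m$, so $u\Vdash C(i)\to Z_m$. Thus the expansion forces $\Gamma_\alpha\wedge\Delta$ and refutes $\psi$, which proves the claim.

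By $(\ast)$ and Lemma 13, there are $\alpha\notin\mathrm{Fin}$ and a model $M'$ on a constant domain $L$-frame whose root forces $\Gamma_\alpha\wedge\Delta$ but not $\psi$. Take $X$ as in Lemma 9(2). By Lemmas 2 and 3, $M'|X$ refutes $\psi$ on an $L$-frame. The next claim therefore contradicts (S1).

*Claim 2. $M'|X$ forces LED.*

Let $u\Vdash_X\mathrm{Lin}_A\wedge(B\to\exists xAx)$. Then $u\Vdash C(i)$ whenever $X\subseteq Y_i$. In particular, $u\Vdash C(\nu)$.

Since $Z_0=\bot$ and $Z_d=\top$, there is an $m<d$ with $u\Vdash Z_{m+1}$ and $u\nVdash Z_m$. By (1), either $u\Vdash C(o)$, or some $i$ satisfies $u\Vdash C(si)$ and $u\Vdash C(i)\to Z_m$. In the second case $u\nVdash C(i)$, so $X\not\subseteq Y_i$, and Lemma 9(2) gives $Y_{si}\subseteq X$.

In both cases we have an index $j$ with $Y_j\subseteq X$ and $u\Vdash C(j)$. As $Y_j\subseteq X$, we also have $u\Vdash_{Y_j}\mathrm{Lin}_A$. Now $\mathrm{LED}^j$ supplies an $a\in Y_j$ with $u\Vdash B\to Aa$. Hence $u\Vdash_X\exists x(B\to Ax)$. ∎

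**Lemma 16.** *There is an $n$ such that every $L$-frame has at most $n$ worlds or at most $n+1$ individuals.*

*Proof.* Substituting $\exists yAy$ for $B$ in LED shows that $L$ contains the weak sentence
$$\lambda=\mathrm{Lin}_A\to\exists x(Afx\to Ax).$$
By Theorem 7, $\lambda[n]\in L$ for some $n$.

Suppose that an $L$-frame has at least $n+1$ worlds and at least $n+2$ individuals. List distinct worlds $w_1,\dots,w_{n+1}$ so that $w_i\le w_j$ implies $j\le i$. Let $V_i$ be the upset generated by the first $i$ of them. Then
$$\emptyset=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_{n+1}.$$
Give $c,fc,\dots,f^{n+1}c$ distinct values, and let $Af^ic$ hold exactly on $V_i$. The root forces the antecedent of $\lambda[n]$ but none of the disjuncts $Af^{i+1}c\to Af^ic$, a contradiction. ∎

Lemmas 13 and 16 complete the proof of Theorem 12.

**Corollary 17.** *An axiomatizable logic of the form $L(\mathcal P)$ or $L^c(\mathcal P)$ has a strict Skolemization iff it is finite-valued.*

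*Proof.* For every $W\in\mathcal P$, the frame $(W,\mathbb N)$ validates the logic. So condition (3) of Theorem 12 bounds the sizes of the members of $\mathcal P$ and makes the logic equal to $L^c(\mathcal P)$. The converse is Lemma 6. ∎

In particular, there is no strict Skolemization for $\mathsf{IQC}+\mathrm{CD}$, which is the constant domain logic of all posets [11]. Nor is there one for Gödel logic $\mathsf G_{[0,1]}$, which is the constant domain logic of all chains [6, 19].

**Remark 18.** Both hypotheses are needed for (1)⇒(3). The logic $\mathsf G_\uparrow$ is Kripke complete and admits standard Skolemization, since suprema and infima are attained in a finite chain. The least logic closed under the rule "from $\varphi^S$ infer $\varphi$" is axiomatizable, admits standard Skolemization, and is contained in $\mathsf G_\uparrow$. Neither logic satisfies (3).

### 4.2 Logics without Kripke semantics

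Call a strict Skolemization *conservative* if $\gamma\to\varphi^*\in L$ implies $\gamma\to\varphi\in L$ whenever the sentence $\gamma$ uses only non-logical symbols of $\varphi$. Standard Skolemization is conservative for $\mathsf{CQC}$. For conservative methods, we can say exactly which logics admit the whole reduction to propositional logic. The result may be compared with the theorem of Baaz and Zach that the extended first epsilon theorem holds only in finite-valued Gödel logics [7].

**Theorem 19.** *An arbitrary intermediate logic has both a conservative strict Skolemization and the propositional Herbrand property iff it is finite-valued.*

*Proof.* Finite-valued logics have both properties, by Lemmas 4 and 6.

Suppose that $L$ has both, and let $J$ be its propositional fragment. Put
$$\chi=(B\to\exists xAx)\to q,\qquad\gamma=\mathrm{Lin}_A\wedge\forall x((B\to Ax)\to q).$$
The sentence $\chi\to\chi^*$ is weak, so $\chi[T]\to\chi^*\in L$ for some $T$. Since $\mathrm{LED}[T]$ is provable, $\mathsf{IQC}\vdash\gamma\to\chi[T]$. Thus $\gamma\to\chi^*\in L$, and conservativity gives $\gamma\to\chi\in L$. Substituting $\exists x(B\to Ax)$ for $q$ yields $\mathrm{LED}\in L$. Hence $\lambda\in L$, and $\lambda[n]\in J$ for some $n$.

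In a subdirectly irreducible Heyting algebra the top is join-irreducible. So if such an algebra validates $\lambda[n]$, it has no chain of $n+2$ elements. Being distributive, it is then finite, and it is the algebra of upsets of a rooted poset with at most $n$ worlds. Therefore $J=J(\mathcal P)$ for a class $\mathcal P$ of such posets.

Put $L'=L^c(\mathcal P)$. Both $L$ and $L'$ have propositional fragment $J$ and the propositional Herbrand property, so they contain the same weak sentences. If $\varphi\in L$, then $\varphi^{P_n}\in L$, so $\varphi^{P_n}\in L'$, and $\varphi\in L'$ by Lemma 6. Thus $L\subseteq L'$. If $\varphi\in L'$, then $\varphi^*\in L'$ by (S1) and this inclusion. So $\varphi^*\in L$, and $\varphi\in L$ by (S2). ∎

## 5 Labelled Skolemization

In a Kripke model, the witness for a strong quantifier depends on the world, and a standard Skolem function has no argument for the world. We supply one by means of new unary predicates $U$ and $N$. The intended meaning of $Uz$ is "the current world is at or above the world labelled $z$". That of $Nz$ is "the current world is not at or below the world labelled $z$". A third new predicate $E$ expresses existence.

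**Definition 20.** The *labelling* $A^\ell$ fixes atoms, $\top$ and $\bot$, and commutes with $\wedge$ and $\vee$. With a new *label variable* $z$ at each step, put
$$\begin{aligned}
(A\to B)^\ell&=\forall z\,(Uz\wedge A^\ell\to B^\ell\vee Nz),\\
(\forall xA)^\ell&=\forall z\forall x\,(Uz\wedge Ex\to A^\ell\vee Nz),\\
(\exists xA)^\ell&=\forall z\,(Uz\to\exists x(Ex\wedge A^\ell)\vee Nz).
\end{aligned}$$
Let $\mathrm{Cl}_\varphi$ be the conjunction of the sentences $\forall\bar x(Ex_1\wedge\dots\wedge Ex_m\to Ef(\bar x))$ for $f\in\Sigma_\varphi$, including $Ec$ for constants. The *labelled Skolemization* of a sentence $\varphi$ is
$$\varphi^\sharp=\big(\mathrm{Cl}_\varphi\to(\top\to\varphi)^\ell\big)^S.$$
Its constant domain variant $\varphi^\flat$ is obtained by replacing every atom $Et$ by $\top$.

Both sentences are weak. Labelling is linear and standard Skolemization is quadratic, so both have quadratic size.

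**Example 21.** Standard Skolemization turns a hypothesis $\forall xAx\to B$ into $Ac\to B$, which is why $\mathrm{SW}^S$ is provable. Labelled Skolemization turns it into
$$\forall z\Big(Uz\wedge\big(Ugz\wedge Efz\to Afz\vee Ngz\big)\to B\vee Nz\Big).$$
The counterexample $fz$, and the world $gz$ at which it appears, now depend on the world $z$ at which the hypothesis is used.

A class $\mathcal P$ is a *subframe class* if it contains every rooted subposet, with the induced order, of each of its members. Examples are all posets, all chains, all finite posets, all well-orders, and the posets of height or width at most a given bound. Subframe classes have continuum many different propositional logics [8, Chapter 11].

**Theorem 22.** *For every subframe class $\mathcal P$ and every sentence $\varphi$,*
$$\varphi\in L(\mathcal P)\iff\varphi^\sharp\in L(\mathcal P),\qquad\varphi\in L^c(\mathcal P)\iff\varphi^\flat\in L^c(\mathcal P).$$

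### 5.1 Soundness and completeness

The theorem follows from the next two lemmas. We state them for $\varphi^\sharp$. With $E$ true everywhere, the same proofs apply to $\varphi^\flat$ and constant domain frames.

**Lemma 23.** *If $\varphi^\sharp$ fails on a frame over $W$, then $\varphi$ fails on a frame over a rooted subposet of $W$.*

*Proof.* By Lemma 2 we may take the countermodel $M$ to have a constant domain. Every sentence implies its standard Skolemization, so $M$ refutes $\mathrm{Cl}_\varphi\to(\top\to\varphi)^\ell$.

Call a world *named* if it forces $Ua$ but not $Na$ for some $a$. If $z$ is not free in $F$ or $G$, then
$$w\Vdash\forall z(Uz\wedge F\to G\vee Nz)\iff\text{every named }v\ge w\text{ that forces }F\text{ forces }G.\tag{2}$$
So some named world $w_0$ forces $\mathrm{Cl}_\varphi$ but not $\varphi^\ell$.

Let $W'$ consist of the named worlds $w\ge w_0$, and put $D'_w=\{d:w\Vdash Ed\}$. These domains grow with $w$. By $\mathrm{Cl}_\varphi$, they are non-empty and closed under $\Sigma_\varphi$. Restricting the interpretations gives a model $M'$ over $W'$.

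For $w\in W'$ and subformulas $A$ of $\varphi$ with parameters in $D'_w$, induction gives
$$M,w\Vdash A^\ell\iff M',w\Vdash A.$$
The cases of $\to$ and $\forall$ follow from (2). For $\exists xB$, (2) and the induction hypothesis say that the left side holds iff every $v\ge w$ in $W'$ has a witness for $B$ in $D'_v$. By persistence, this holds iff $w$ has one. The other cases are immediate. Thus $M',w_0\nVdash\varphi$. ∎

**Lemma 24.** *If $\varphi$ fails on a frame over $W$, then $\varphi^\sharp$ fails on a constant domain frame over $W$.*

*Proof.* Let $M$ be the countermodel. We may assume that the function symbols are interpreted by operations on a single set $D$ containing all the $D_w$. To arrange this, replace each $D_w$ by the set of closed terms with constants from $D_w$, and evaluate atoms at $w$ through the values of their terms at $w$. Then let $D$ consist of all closed terms with constants from $\bigcup_wD_w$.

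*The model.* Define $M^*$ on $(W,D\times W)$. The original function symbols act on first coordinates and return $r$ as second coordinate. An original predicate holds of a tuple at $w$ iff the first coordinates lie in $D_w$ and satisfy it at $w$ in $M$. For $a=(d,v)$, put
$$w\Vdash Ea\iff d\in D_w,\qquad w\Vdash Ua\iff v\le w,\qquad w\Vdash Na\iff w\not\le v.$$
These predicates are persistent, and $\mathrm{Cl}_\varphi$ holds. The only world forcing $Ua$ but not $Na$ is $v$. Hence
$$w\nVdash Ua\wedge F\to G\vee Na\iff w\le v,\ v\Vdash F\text{ and }v\nVdash G.\tag{3}$$

*The Skolem functions.* For an occurrence $A$ of a subformula of $\top\to\varphi$, let $A^\circ$ be the part of $\varphi^\sharp$ that comes from $A^\ell$. An *instance* of $A$ assigns elements of $D\times W$ to the weak variables in whose scope $A^\ell$ lies.

Once the Skolem functions for the quantifiers above $A^\ell$ are interpreted, an instance determines values for all variables bound above $A^\ell$. Its *current world* $w$ is the second coordinate of the value of the innermost label variable above $A^\ell$, or $r$ if there is none. The instance is *proper* if the first coordinates of the values of the free variables of $A$ lie in $D_w$. We then evaluate $A$ in $M$ at these first coordinates.

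Proceeding from the outside in, we interpret the Skolem functions introduced for $A$ at each proper instance as follows.

- If $A=B\to C$ is positive and $M,w\nVdash A$, choose $v\ge w$ forcing $B$ but not $C$. The term replacing $z$ gets a value with second coordinate $v$.
- If $A=\forall xB$ is positive and $M,w\nVdash A$, choose $v\ge w$ and $d\in D_v$ with $M,v\nVdash B(d)$. The terms replacing $z$ and $x$ both get the value $(d,v)$.
- If $A=\exists xB$ is positive, the term replacing $z$ gets a value with second coordinate $w$.
- If $A=\exists xB$ is negative and $M,w\Vdash A$, choose $d\in D_w$ with $M,w\Vdash B(d)$. The term replacing $x$ gets the value $(d,w)$, for every value of $z$.

All other values are arbitrary. These choices do not conflict, because each Skolem function has all variables of the instance among its arguments.

*Claim. For every proper instance of $A$ with current world $w$:*

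- *if $A$ is positive and $M,w\nVdash A$, then $M^*,w\nVdash A^\circ$;*
- *if $A$ is negative and $M,w\Vdash A$, then $M^*,w\Vdash A^\circ$.*

We use induction on $A$. Atoms, $\wedge$ and $\vee$ are immediate. All instances used below are proper, since domains grow.

For a positive $B\to C$, the induction hypothesis shows that the chosen world $v$ forces $B^\circ$ but not $C^\circ$. For a positive $\forall xB$, it shows that $v$ forces $E(d,v)$ but not $B^\circ$. For a positive $\exists xB$, every $d\in D_w$ has $M,w\nVdash B(d)$, so $M^*,w\nVdash\exists x(Ex\wedge B^\circ)$. In each case (3) gives $M^*,w\nVdash A^\circ$.

In the negative cases, by (3) it suffices to check the formula at $v$, for each value of $z$ with second coordinate $v\ge w$.

For $B\to C$, suppose $M^*,v\Vdash B^\circ$. Since $B$ is positive, $M,v\Vdash B$. Hence $M,v\Vdash C$, and so $M^*,v\Vdash C^\circ$.

For $\forall xB$, any value of $x$ satisfying $E$ at $v$ has a first coordinate $d\in D_v$. Then $M,v\Vdash B(d)$, and so $M^*,v\Vdash B^\circ$.

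For $\exists xB$, the chosen $d$ lies in $D_v$, and $M,v\Vdash B(d)$. So $v$ forces $E(d,w)$ and $B^\circ$ in $M^*$. This proves the claim.

Applying the claim to $\top\to\varphi$ at the root shows that $M^*$ refutes $\varphi^\sharp$. ∎

Together with Lemma 4, Theorem 22 gives the full reduction to propositional logic. Let $\mathsf{IPC}$ be intuitionistic propositional logic, and $\mathsf{LC}$ the propositional logic of chains.

**Corollary 25.** *For every sentence $\varphi$,*
$$\begin{aligned}
\mathsf{IQC}\vdash\varphi&\iff\mathsf{IQC}\vdash\varphi^\sharp&&\iff\mathsf{IPC}\vdash\varphi^\sharp[n]\text{ for some }n,\\
\mathsf{IQC}+\mathrm{CD}\vdash\varphi&\iff\mathsf{IQC}+\mathrm{CD}\vdash\varphi^\flat&&\iff\mathsf{IPC}\vdash\varphi^\flat[n]\text{ for some }n,\\
\mathsf G_{[0,1]}\vdash\varphi&\iff\mathsf G_{[0,1]}\vdash\varphi^\flat&&\iff\mathsf{LC}\vdash\varphi^\flat[n]\text{ for some }n.
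\end{aligned}$$

**Remark 26.** Any one axiomatizable logic can be reduced to its weak fragment by coding its proof search as the classical unsatisfiability of a universal sentence. Theorem 22 differs in giving a compositional translation that is independent of $\mathcal P$ and also works for non-axiomatizable logics. The next result depends on this uniformity.

### 5.2 The axiomatizable logics of subframe classes

For a subframe class $\mathcal P$, let $\widehat{\mathcal P}$ consist of the rooted posets all of whose finite rooted subposets lie in $\mathcal P$. This is a subframe class containing $\mathcal P$, and it is defined by a set of first-order sentences.

**Theorem 27.** *Let $\mathcal P$ be a subframe class. Then $L(\mathcal P)$ is axiomatizable iff $J(\mathcal P)$ is r.e. and $L(\mathcal P)=L(\widehat{\mathcal P})$. In that case, $\varphi\in L(\mathcal P)$ iff $\varphi^\sharp[n]\in J(\mathcal P)$ for some $n$. The same holds for $L^c$, with $\varphi^\flat$ in place of $\varphi^\sharp$.*

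*Proof.* Put $J=J(\mathcal P)$. We first check that $J(\widehat{\mathcal P})=J$, by the usual selective filtration [8].

Given a propositional countermodel over $\widehat{\mathcal P}$, select its root. Whenever a selected world $w$ forces neither a subformula $A\to B$ nor its antecedent $A$, select some $v>w$ forcing $A$ but not $B$. Each step increases the set of forced subformulas, so only finitely many worlds are selected. They form a member of $\mathcal P$, and restriction to them preserves the forcing of subformulas.

By Theorem 22 and Lemma 4,
$$\varphi\in L(\widehat{\mathcal P})\iff\varphi^\sharp[n]\in J\text{ for some }n.\tag{4}$$
So $L(\widehat{\mathcal P})$ is axiomatizable whenever $J$ is r.e.

Conversely, let $L(\mathcal P)$ be axiomatizable. Then $J$ is r.e. If $\varphi\in L(\mathcal P)$, then $\varphi^\sharp\in L(\mathcal P)$ by Theorem 22. By Theorem 7 and Lemma 4, some $\varphi^\sharp[n]$ lies in $J$. Hence $\varphi\in L(\widehat{\mathcal P})$ by (4). The reverse inclusion holds because $\mathcal P\subseteq\widehat{\mathcal P}$. The proof for $L^c$ is the same. ∎

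Thus an axiomatizable logic of a subframe class is always determined by a class of posets defined by first-order sentences. Rybakov and Shkatov [17] give a negative answer to a question of this kind for predicate modal logics in general.

## 6 Conclusion and Future Work

For axiomatizable Kripke complete logics, the search for strict Skolemization methods is now settled: parallel Skolemization covers every logic that any such method can cover. Herbrand's theorem, by contrast, holds in all these logics. Once strictness is dropped, labelled Skolemization restores the classical reduction for intuitionistic logic and for every axiomatizable logic of a subframe class.

Some questions remain. We do not know whether conservativity can be omitted from Theorem 19, or whether Theorem 12 has an analogue for complete Heyting algebras. Labelled Skolemization discards unnamed worlds, so our proof does not cover classes such as the directed posets. Finally, the proof of Theorem 22 is semantic. Direct transformations of proofs, with bounds on their size, would be the next step towards its use in theorem proving.

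## References

1. M. Baaz, M. Gamsakhurdia, R. Iemhoff, R. Jalali. Skolemization in intermediate logics. arXiv:2501.15507, 2025.
2. M. Baaz, M. Gamsakhurdia. Proof theory of quantifier shifts – an overview. arXiv:2610.37887, 2026.
3. M. Baaz, R. Iemhoff. The Skolemization of existential quantifiers in intuitionistic logic. *Ann. Pure Appl. Logic* 142 (2006), 269–295.
4. M. Baaz, R. Iemhoff. On Skolemization in constructive theories. *J. Symb. Logic* 73 (2008), 969–998.
5. M. Baaz, R. Iemhoff. Skolemization in intermediate logics with the finite model property. *Logic J. IGPL* 24 (2016), 224–237.
6. M. Baaz, N. Preining, R. Zach. First-order Gödel logics. *Ann. Pure Appl. Logic* 147 (2007), 23–47.
7. M. Baaz, R. Zach. Epsilon theorems in intermediate logics. *J. Symb. Logic* 87 (2022), 682–720.
8. A. Chagrov, M. Zakharyaschev. *Modal Logic*. Oxford University Press, 1997.
9. P. Cintula, D. Diaconescu, G. Metcalfe. Skolemization and Herbrand theorems for lattice-valued logics. *Theoret. Comput. Sci.* 768 (2019), 54–75.
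10. W. Conradie, A. Palmigiano. Algorithmic correspondence and canonicity for distributive modal logic. *Ann. Pure Appl. Logic* 163 (2012), 338–376.
11. S. Görnemann. A logic stronger than intuitionism. *J. Symb. Logic* 36 (1971), 249–261.
12. R. Iemhoff. On the existence of alternative Skolemization methods. *IfCoLog J. Logics Appl.* 4 (2017).
13. Y. Komori. Some results on the super-intuitionistic predicate logics. *Rep. Math. Logic* 15 (1983), 13–31.
14. P. Lindström. On extensions of elementary logic. *Theoria* 35 (1969), 1–11.
15. G. Mints. The Skolem method in intuitionistic calculi. *Proc. Steklov Inst. Math.* 121 (1972), 73–109.
16. T. Nakamura. Disjunction property for some intermediate predicate logics. *Rep. Math. Logic* 15 (1983), 33–39.
17. M. Rybakov, D. Shkatov. Recursive enumerability and elementary frame definability in predicate modal logic. arXiv:1911.09473, 2019.
18. D. Skvortsov. The superintuitionistic predicate logic of finite Kripke frames is not recursively axiomatizable. *J. Symb. Logic* 70 (2005), 451–459.
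19. M. Takano. Ordered sets R and Q as bases of Kripke models. *Studia Logica* 46 (1987), 137–148.
20. B. A. Trakhtenbrot. The impossibility of an algorithm for the decision problem on finite classes. *Dokl. Akad. Nauk SSSR* 70 (1950), 569–572.
21. L. Wallen. *Automated Deduction in Nonclassical Logics*. MIT Press, 1990.
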